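\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Ricci shrinkers with $R\geq (n-2)/2$]{Rigidity of Shrinking Gradient Ricci Solitons with Scalar Curvature at Least $\frac{n-2}{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g,f)$ be a complete noncompact soliton with $\Ric+\nabla^2f=\frac12g$. Ou and Wu recently proved that $R\geq\frac{n-1}{2}$ forces $M$ to be a finite quotient of $\R\times N^{n-1}$ with $N$ Einstein. We treat the next threshold in every dimension $n\geq4$, for solitons of bounded curvature. If $R\geq\frac{n-2}{2}$ on an end, then either this end has at most linear volume growth, or $M$ is a finite quotient of $\R^2\times N^{n-2}$ with $N$ Einstein. In particular, the pinching $\frac{n-2}{2}\leq R\leq\Lambda<\frac{n-1}{2}$ outside a compact set implies rigidity. In dimension four this pinching theorem needs no other curvature assumption.
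\end{abstract}

\maketitle

\section{Introduction}

A shrinking gradient Ricci soliton, or shrinker, is a complete connected Riemannian manifold $(M^n,g)$ together with a function $f$ such that
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\frac12g .
\end{equation}
Shrinkers generate self-similar Ricci flows and model finite time singularities \cite{Perelman,Naber,EMT}. The basic noncompact examples are the products $\R^m\times N^{n-m}$, where $N$ is compact and $\Ric_N=\frac12g_N$. Following Petersen--Wylie \cite{PW}, these products and their finite quotients are called rigid. They have scalar curvature $R=\frac{n-m}{2}$ and volume growth of order $r^m$.

\smallskip
H.-D. Cao conjectured that a shrinker with constant scalar curvature is rigid. Fern\'andez-L\'opez and Garc\'\i a-R\'\i o \cite{FR} proved this for $R=\frac{n-1}{2}$, and Cheng--Zhou \cite{ChengZhou} proved it in dimension four. Li--Ou--Qu--Wu \cite{LOQW} treated $n=5$ and $R=\frac32$. For recent progress, including the whole five-dimensional case, see \cite{Horacio,LLOQWZ}. In this setting $f$ is isoparametric, and the distant level sets are sphere bundles over the minimum set of $f$.

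\smallskip
This paper concerns a different problem, in which $R$ is only bounded from below. Extending an estimate of Cao--Zhou \cite{CaoZhou}, Zhang \cite{Zhang} showed that $R\geq\frac{n-m}{2}$ implies $\Vol B(p,r)\leq Cr^m$ for large $r$. The rigid examples attain this rate, which suggests the following.

\smallskip
\noindent{\bf Question.} For which $m$ must a shrinker with $R\geq\frac{n-m}{2}$ and volume growth of order $r^m$ be rigid?

\smallskip
Every noncompact shrinker has at least linear volume growth \cite{MW1}, so for $m=1$ the growth condition is automatic. This case was settled very recently by Ou--Wu \cite{OuWu}, who proved that a noncompact shrinker with $R\geq\frac{n-1}{2}$ is rigid. For $m=4$ the answer is negative, as one sees from the soliton of Feldman--Ilmanen--Knopf \cite{FIK} and its products with Einstein manifolds. For $m=2$ and nonconstant $R$ we know of no earlier result. A related theorem of Wu--Wu \cite{WuWu} characterizes $\R^2\times\mathbb S^2$ among noncompact four-dimensional shrinkers by $\Ric\geq0$, $R\leq\frac32-\delta$ and a further sectional or bi-Ricci curvature bound.

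\smallskip
We answer the Question for $m=2$ when the curvature is bounded. The lower bound on $R$ is needed on one end only, and no sign is imposed on the Ricci curvature.

\begin{theo}\label{main}
Let $(M^n,g,f)$, $n\geq4$, be a noncompact shrinker with bounded curvature. Suppose that $R\geq\frac{n-2}{2}$ on an end $\Omega$. Then exactly one of the following holds.

{\rm(i)} The level sets of $f$ in $\Omega$ have finite fundamental group and uniformly bounded diameter. The end $\Omega$ has at most linear volume growth, and $\limsup R\geq\frac{n-1}{2}$ at infinity in $\Omega$.

{\rm(ii)} $M$ is isometric to a finite quotient of $\R^2\times N^{n-2}$, where $N$ is compact and $\Ric_N=\frac12g_N$.
\end{theo}

\begin{coro}\label{cor1}
Let $(M^n,g,f)$, $n\geq4$, be a noncompact shrinker with bounded curvature and $R\geq\frac{n-2}{2}$ outside a compact set. Then $M$ is a finite quotient of $\R^2\times N^{n-2}$ with $N$ Einstein, provided one of the following holds:

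{\rm(a)} $\limsup_{r\to\infty}r^{-1}\Vol B(p,r)=\infty$;

{\rm(b)} $R\leq\Lambda<\frac{n-1}{2}$ outside a compact set;

{\rm(c)} $n=5$ and $\chi(M)\leq0$.
\end{coro}

\begin{coro}\label{cor2}
A noncompact four-dimensional shrinker with $1\leq R\leq\Lambda<\frac32$ outside a compact set is a finite quotient of $\R^2\times\mathbb S^2$.
\end{coro}

\noindent{\bf Remark.} The cylinders $\R\times N^{n-1}$ show that alternative (i) occurs, and that $\Lambda=\frac{n-1}{2}$ is not allowed in (b). The soliton of Bamler--Cifarelli--Conlon--Deruelle \cite{BCCD} has bounded curvature, is not rigid, and has an end with cross-section $\mathbb S^1\times\mathbb S^2$. By Theorem \ref{main}, it has points with $R<1$ outside every compact set. Unlike \cite{OuWu}, we assume bounded curvature. We do not know how to remove this assumption, and we do not address the case $m=3$ of the Question.

\medskip
We now describe the proof. Its starting point is the idea of Li--Ou--Qu--Wu \cite{LOQW}. They meet a curvature term on the level sets of $f$ which the soliton equation does not control, and they evaluate its integral by the Gauss--Bonnet--Chern formula. Since the Euler characteristic vanishes, what remains carries a factor $1/f$. An integral argument on the end then gives exact vanishing, and analyticity spreads this over $M$.

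We keep this scheme and change the topological invariant. A closed oriented four-manifold with $\chi\leq0$ has $b_1>0$, and the latter condition is useful in all dimensions. The term we cannot control is the Ricci curvature in the second flat direction. We evaluate its integral by the Bochner formula for a harmonic one-form $\omega$ on the level sets, and again the errors carry a factor $1/f$. The form $\omega$ also serves as a weight in the equation of $R$, and this weight takes the place of the isoparametric structure. Closed one-forms were used along the Ricci flow by Ilmanen--Knopf \cite{IK}, for a different purpose.

The second difficulty is that neither the topology of the level sets nor the behavior of $R$ at infinity is known in advance. The pointed limits of the level sets are ancient Ricci flows, whose blow-ups and blow-downs are cylinders by the theorem of Ou--Wu. A priori the Einstein cross-section may change along such a flow. We exclude this by comparing volume with length: the reduced volume can only make the cross-section larger, while the scalar curvature bound can only make it smaller on average.

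\smallskip
The paper is organized as follows. Section \ref{sec2} collects notation and known results. In Section \ref{sec3} we estimate $\Delta_fR$ in terms of the level sets. Section \ref{sec4} contains the key estimate for harmonic one-forms. In Section \ref{sec5} we determine the geometry at infinity. In Section \ref{sec6} we prove Theorem \ref{main} and its corollaries.

\section{Notations and basic formulas on shrinking Ricci solitons}\label{sec2}

Throughout, $k=n-2\geq2$ and $\Delta_f=\Delta-\ip{\nabla f}{\nabla\cdot}$. On a shrinker of dimension $d$ we normalize $f$ so that $R+|\nabla f|^2=f$. Then
\begin{equation}\label{basic}
\Delta f=\frac d2-R,\qquad
\Delta_fR=R-2|\Ric|^2=\frac d2-R-2|\nabla^2f|^2 .
\end{equation}
The function $f$ is proper, and $2\sqrt f$ differs from the distance to a fixed point by a bounded amount \cite{CaoZhou}. The fundamental group of a shrinker is finite \cite{Wylie}, and $g$ and $f$ are real analytic \cite{Kotschwar}. Shrinkers are $\kappa$-noncollapsed at all scales \cite{LiWang}. If the curvature is bounded, so is each of its derivatives, by Shi's estimates. In that case $f$ has no critical point in $\{f\geq a\}$ for $a>\sup R$. An \emph{end} is a component $\Omega$ of $\{f>a\}$ for such an $a$. There are finitely many ends, and the level sets of $f$ in one end are closed, connected and mutually diffeomorphic.

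\begin{theo}[{\cite[Theorems 2 and 10]{FR}}]\label{FRthm}
A $d$-dimensional shrinker with constant scalar curvature is rigid if $R=\frac{d-1}{2}$, or if its Ricci tensor has constant rank.
\end{theo}

By a \emph{cylinder} we mean a shrinker
\[
\cC=(N^k\times\R)/\Gamma,\qquad f=\frac{z^2}{4}+\frac k2,
\]
where $N$ is compact and simply connected, $\Ric_N=\frac12g_N$, and $\Gamma$ is a finite group acting freely and isometrically, with $z\mapsto\pm z$. It generates the flow $\tau g_N+dz^2$. We put
\[
\vartheta(\cC)=\frac{\Vol(N)}{|\Gamma|}.
\]
The Gaussian density $\Theta=(4\pi)^{-(k+1)/2}\int e^{-f}$ of $\cC$ equals $(4\pi e)^{-k/2}\vartheta(\cC)$. By Myers' theorem, $\operatorname{diam}N\leq D_0:=\pi\sqrt{2(k-1)}$.

The next lemma is a special case of the theorem of Ou--Wu \cite{OuWu}. We include a short version of their barrier argument, which suffices when $R$ is bounded.

\begin{lem}[\cite{OuWu}]\label{OW}
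A noncompact shrinker of dimension $k+1$ with bounded curvature and $R\geq\frac k2$ is a cylinder.
\end{lem}

\begin{proof}
Put $t=f-\frac k2$ and $v=R-\frac k2$. For large $t$ let $Z=\nabla f/|\nabla f|^2$ and $L=\Delta_f-Z$. Since $|\nabla f|^2=t-v$, the Hessian of $f$ in the unit direction of $\nabla f$ equals $\frac12(1-Zv)$. By \eqref{basic},
\[
\Delta_fv\leq\tfrac12-v-\tfrac12(1-Zv)^2\leq-v+Zv .
\]
Hence $Lv\leq-v$. Also $Lt=-t-\frac12$, and $L\log t\geq-2$ for large $t$.

Fix a large $T$, and let $v_0\geq0$ be the minimum of $v$ on $\{t=T\}$. For $\delta>0$ we have $L(v+\delta t)<0$, so the proper function $v+\delta t$ attains its minimum over $\{t\geq T\}$ on the boundary. Letting $\delta\to0$ gives $v\geq v_0$ on $\{t\geq T\}$. It follows that $L(v-\frac{v_0}2\log t+\delta t)<0$, and the same argument gives $v\geq v_0+\frac{v_0}{2}\log(t/T)$. As $v$ is bounded, $v_0=0$. By the strong maximum principle and analyticity, $v\equiv0$. Now apply Theorem \ref{FRthm}.
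\end{proof}

\begin{lem}\label{cyl}
{\rm(i)} If $p$ is the midpoint of a minimizing segment of length $2\Lambda$ in a cylinder $\cC$, then
\[
\Vol B(p,\Lambda+2D_0)\geq(2\Lambda-D_0)\,\vartheta(\cC).
\]

{\rm(ii)} Given $C_0,c_0>0$, the number $\vartheta$ takes only finitely many values on the cylinders which have $|\Rm|\leq C_0$ and whose unit balls have volume at least $c_0$.
\end{lem}

\begin{proof}
Let $\zeta=z$ if $\Gamma$ preserves $z$, and $\zeta=|z|$ otherwise. Then $d(p,q)\leq|\zeta(p)-\zeta(q)|+D_0$. For an interval $I$ in the range of $\zeta$, the set $\zeta^{-1}(I)$ has volume $|I|\vartheta$ or $2|I|\vartheta$. In (i), $\zeta$ maps the segment onto an interval $I$ with $|I|\geq2\Lambda-D_0$, and $\zeta^{-1}(I)\subset B(p,\Lambda+2D_0)$. This proves (i).

In (ii) we have $\vartheta\geq c_0/4$. Thus $\Vol(N)$ is bounded below, and $|\Gamma|$ is bounded above by Bishop's inequality. The Einstein manifolds $N$ therefore form a precompact family in the smooth Cheeger--Gromov topology. By Koiso's theorem, the scalar curvature of unit volume Einstein metrics is locally constant on their moduli space \cite[Corollary 12.52]{Besse}. Hence $\Vol(N)$ takes finitely many values.
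\end{proof}

We write Ricci flows in backward time, $\partial_\tau h=2\Ric$, and use the notation $d_\tau$, $B_\tau$, $\Vol_\tau$ for the metric $h(\tau)$. A complete flow $(X^d,h(\tau))$, $\tau\in(0,\infty)$, is \emph{controlled} if $|\Rm|\leq C_0/\tau$ and it is $\kappa$-noncollapsed at all scales. This property passes to coverings and parabolic rescalings with the same constants. It implies
\begin{gather}
\Vol_\tau B_\tau(p,\sqrt\tau)\geq c_0\tau^{d/2},\label{noncoll}\\
d_{\tau_2}(p,q)\leq d_{\tau_1}(p,q)+C_1\sqrt{\tau_2}\qquad(\tau_1<\tau_2),\label{dist}
\end{gather}
where $c_0$ and $C_1$ depend only on $d$, $C_0$ and $\kappa$. The second inequality follows from \cite[Lemma 8.3]{Perelman}. A pointed limit of $(X,\tau_i^{-1}h(\tau_i\tau),x)$ is called a \emph{blow-up} at $x$ if $\tau_i\to0$, and a \emph{blow-down} at $x$ if $\tau_i\to\infty$.

\begin{theo}[{\cite[Sections 2 and 3]{Naber}}]\label{Naberthm}
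Let $(X^d,h(\tau))$ be controlled and $x\in X$. Every sequence $\tau_i\to0$ or $\tau_i\to\infty$ has a subsequence giving a smooth limit. This limit is the flow generated by a shrinker of bounded curvature, whose potential at the base point is at most a constant $A(d,C_0)$.

The reduced volume based at $x$ and the singular time is nonincreasing in $\tau$. It converges to the Gaussian density of any blow-up at $x$ as $\tau\to0$, and to that of any blow-down at $x$ as $\tau\to\infty$. If it is constant, then $(X,h(1))$ is a shrinker.
\end{theo}

\section{Estimate on the weighted Laplacian of the scalar curvature}\label{sec3}

From now on $M$ and $\Omega$ are as in Theorem \ref{main}. Set
\[
t=f-\frac k2,\qquad v=R-\frac k2\geq0,\qquad w=|\nabla f|^2=t-v .
\]
Let $\Sigma_t$ be the level set of $t$ in $\Omega$, with induced metric $g_t$ and volume element $d\sigma$. The flow of $Z=\nabla f/w$ identifies all $\Sigma_t$ with one manifold $\Sigma$, and
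\[
g=w^{-1}dt^2+g_t .
\]
A dot denotes $\partial_t$ under this identification. We consider only large $t$, and $C$ denotes constants independent of $t$. Define endomorphisms of $T\Sigma$, a measure on $\Sigma$, and a function by
\[
P=2\nabla^2f|_{T\Sigma},\qquad Q=I-P=2\Ric|_{T\Sigma},
\]
\[
d\mu=w^{-1/2}d\sigma,\qquad\beta=\frac{\dot v-v}{w}.
\]
Let $\Delta_\mu$ be the weighted Laplacian of $(\Sigma,g_t,\mu)$. Its Bakry--\'Emery tensor is
\[
\Ric_\mu=\Ric^\Sigma-\nabla_\Sigma^2\log w^{-1/2}.
\]

\begin{lem}\label{variation}
We have
\begin{gather}
g_t^{-1}\dot g_t=\frac Pw,\qquad\partial_t\,d\mu=\beta\,d\mu,\label{var}\\
\Delta_fv=\Delta_\mu v+\partial_t(w\dot v)+\beta w\dot v-w\dot v,\label{lapsplit}\\
|P|+|Q|\leq C,\quad|\dot Q|\leq\frac{C}{\sqrt t},\quad
|\dot v|\leq C\sqrt{\frac vt},\quad|\beta|\leq\frac{C\sqrt v}{t}.\label{bounds}
\end{gather}
\end{lem}

\begin{proof}
The first formula holds because $\mathcal L_Zg=2w^{-1}\nabla^2f$ on $T\Sigma$. With $\nu=\nabla f/|\nabla f|$,
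\begin{equation}\label{normal}
\nabla^2f(\nu,\nu)=\tfrac12\dot w=\tfrac12(1-\dot v).
\end{equation}
Since $\Delta f=1-v$, we get $\tr P=1-2v+\dot v$. Hence
\begin{equation}\label{beta}
\frac{\tr P-\dot w}{2w}=\beta ,
\end{equation}
which is the second formula in \eqref{var}. The volume element of $M$ is $dt\,d\mu$, and $\ip{\nabla f}{\nabla v}=w\dot v$. This gives \eqref{lapsplit}.

The tensors $\Ric$ and $\nabla\Ric$ are bounded, $|Z|\leq Ct^{-1/2}$, and $|\nabla Z|\leq C/t$. So $|\mathcal L_Z\Ric|\leq Ct^{-1/2}$, and the bound for $\dot Q$ follows. Finally, $v$ is nonnegative and has bounded gradient and Hessian. Taylor's formula along geodesics gives $|\nabla v|^2\leq Cv$, which implies the last two bounds.
\end{proof}

Next we compute the Ricci curvature of the level sets.

\begin{lem}\label{levelricci}
As quadratic forms on $T\Sigma$,
\begin{equation}\label{ricmu}
2\Ric_\mu\geq Q-\dot Q+\beta P .
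\end{equation}
\end{lem}

\begin{proof}
Put $\alpha=w^{-1/2}$. The shape operator of $\Sigma_t$ is $S=\frac\alpha2P$. For a metric $\alpha^2dt^2+g_t$, the Gauss and Riccati equations give
\[
\Ric|_{T\Sigma}=\Ric^\Sigma-\alpha^{-1}\nabla_\Sigma^2\alpha-\alpha^{-1}\dot S-(\tr S)S .
\]
By \eqref{beta},
\[
\alpha^{-1}\dot S+(\tr S)S=\frac12\dot P+\frac{\tr P-\dot w}{4w}P=\frac12(-\dot Q+\beta P).
\]
Therefore $\Ric^\Sigma-\alpha^{-1}\nabla_\Sigma^2\alpha=\frac12(Q-\dot Q+\beta P)$. The tensor $\Ric_\mu$ exceeds the left side by $d\log\alpha\otimes d\log\alpha$.
\end{proof}

\begin{prop}\label{pointwise}
For every $\omega\in T^*\Sigma$,
\begin{equation}\label{lapv}
|\omega|^2\,(\Delta_fv+v-\dot v)\leq\ip{Q\omega}{\omega}-\frac12|Q\omega|^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{basic} and \eqref{normal},
\[
\Delta_fv\leq1-v-\frac12(1-\dot v)^2-\frac12|P|^2\leq-v+\dot v+\frac12(1-|P|^2).
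\]
Multiply by $|\omega|^2$ and use
\[
|P|^2|\omega|^2\geq|P\omega|^2=|\omega|^2-2\ip{Q\omega}{\omega}+|Q\omega|^2 .\qedhere
\]
\end{proof}

\noindent{\bf Remark.} The term $\ip{Q\omega}{\omega}$ has no sign, and it has no counterpart in the proof of Lemma \ref{OW}. This is where the topology of the level sets enters.

\section{A key estimate for harmonic one-forms}\label{sec4}

In this section we make the following assumption, which will be verified in Section \ref{sec5} when alternative (i) fails.
\begin{equation}\label{H}
\begin{gathered}
v\to0\text{ at infinity in }\Omega,\\
\text{and a finite cover }\hat\Sigma\text{ of }\Sigma\text{ has }b_1(\hat\Sigma)>0 .
\end{gathered}
\end{equation}
We lift everything to $\hat\Sigma$ and fix a nonzero class in $H^1(\hat\Sigma;\R)$. Let $\omega=\omega_t$ be its $\mu$-harmonic representative. Thus $d\omega=0$, and $\omega$ is orthogonal in $L^2(g_t,\mu)$ to all exact forms. It depends smoothly on $t$, and $\dot\omega$ is exact. The weighted Bochner formula gives
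\begin{equation}\label{bochner}
\Delta_\mu|\omega|^2=2|\nabla^\Sigma\omega|^2+2\Ric_\mu(\omega,\omega)
\geq\ip{(Q-\dot Q+\beta P)\omega}{\omega}.
\end{equation}
By \eqref{var},
\begin{equation}\label{dtnorm}
\partial_t|\omega|^2=-\frac{|\omega|^2}{w}+\frac{\ip{Q\omega}{\omega}}{w}+2\ip{\omega}{\dot\omega}.
\end{equation}

In this section $\int$ means $\int_{\hat\Sigma}\cdot\,d\mu$, and $o(1)$ tends to zero as $t\to\infty$. We use the following functions of $t$:
\begin{align*}
Y&=\int|\omega|^2,& V&=\int v|\omega|^2,& B&=\int|Q\omega|^2,\\
D&=\int\ip{Q\omega}{\omega},& K&=\int w\dot v|\omega|^2,& U&=\int\Big(t-\frac v2\Big)v|\omega|^2 .
\end{align*}
Note that $\frac t2V\leq U\leq tV$. Our aim is to prove that
\[
E:=V+B
\]
vanishes for large $t$. It is therefore essential that the error terms in the differential inequalities below are bounded by $E$, and not merely by $Y$.

\begin{lem}\label{omegadot}
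We have $\int|\dot\omega|^2\leq Ct^{-2}E$. Moreover, for each $\epsilon>0$ there is a constant $C_\epsilon$ with $Y\leq C_\epsilon t^{-1+\epsilon}$.
\end{lem}

\begin{proof}
Let $\psi$ be a function on $\hat\Sigma$. Differentiating $\int\ip{\omega}{d\psi}=0$ in $t$ gives
\begin{align*}
\int\ip{\dot\omega}{d\psi}&=\int\Big\langle\frac{P\omega}{w}-\beta\omega,\,d\psi\Big\rangle\\
&=\int\Big\langle\Big(\frac1w-\frac1t-\beta\Big)\omega-\frac{Q\omega}{w},\,d\psi\Big\rangle .
\end{align*}
In the last step we subtracted $t^{-1}\int\ip{\omega}{d\psi}=0$. By \eqref{bounds}, $|\frac1w-\frac1t-\beta|\leq C\sqrt v/t$. At a given $t$ we choose $d\psi=\dot\omega$ and obtain the first claim.

Integrating \eqref{bochner} and using \eqref{bounds} gives $D\leq o(1)Y$. Since $\int\ip{\omega}{\dot\omega}=0$, it follows from \eqref{dtnorm} that
\[
tY'=-Y+D+o(1)Y\leq-(1-o(1))Y .
\]
This proves the second claim.
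\end{proof}

\begin{lem}\label{Uprime}
$|U'-K|\leq o(1)\sqrt{VE}$.
\end{lem}

\begin{proof}
We have $\partial_t\big[(t-\frac v2)v\big]=v+w\dot v$. Together with \eqref{dtnorm}, this gives
\begin{align*}
U'-K={}&\int\Big(1-\frac{t-v/2}{w}+\Big(t-\frac v2\Big)\beta\Big)v|\omega|^2\\
&+\int\Big(t-\frac v2\Big)v\Big(\frac{\ip{Q\omega}{\omega}}{w}+2\ip{\omega}{\dot\omega}\Big).
\end{align*}
The first integral is $o(1)V$ by \eqref{bounds} and \eqref{H}. By the Cauchy--Schwarz inequality and Lemma \ref{omegadot}, the absolute value of the second is at most $C(\max_{\Sigma_t}v)^{1/2}\sqrt{VE}$.
\end{proof}

The following estimate controls the term $D$. It plays the role which the Gauss--Bonnet--Chern formula has in \cite{LOQW}.

\begin{prop}\label{key}
The function $F=tD-U/t$ satisfies
\begin{equation}\label{Fineq}
F'\geq F-CE .
\end{equation}
\end{prop}

\begin{proof}
Integrate \eqref{bochner} and write $\beta P=\beta I-\beta Q$. We obtain
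\begin{equation}\label{k1}
\int\ip{(\dot Q+\beta Q)\omega}{\omega}\geq D+\int\beta|\omega|^2 .
\end{equation}
On the other hand, \eqref{var} gives
\[
D'=\int\ip{(\dot Q+\beta Q)\omega}{\omega}-\int\frac{\ip{P\omega}{Q\omega}}{w}+2\int\ip{Q\omega}{\dot\omega}.
\]
Here $\ip{P\omega}{Q\omega}=\ip{Q\omega}{\omega}-|Q\omega|^2$ and $\frac1w-\frac1t=\frac{v}{tw}$. By Lemma \ref{omegadot},
\begin{equation}\label{k2}
D'=\int\ip{(\dot Q+\beta Q)\omega}{\omega}-\frac Dt+O\Big(\frac Et\Big).
\end{equation}
Moreover $\beta=w\dot v/t^2+O(v/t)$, so that
\begin{equation}\label{k3}
\int\beta|\omega|^2=\frac K{t^2}+O\Big(\frac Vt\Big).
\end{equation}
Combining \eqref{k1}--\eqref{k3}, we get
\[
(tD)'\geq tD+\frac Kt-CE .
\]
By Lemma \ref{Uprime}, $(U/t)'\leq K/t+CE$. Since $tD\geq F$, the proposition follows.
\end{proof}

We now integrate the inequality of Proposition \ref{pointwise}.

\begin{prop}\label{Kprop}
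For large $t$,
\begin{equation}\label{Kineq}
K'-K\leq\frac Ft-\frac14E .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{bounds}, \eqref{dtnorm} and Lemma \ref{omegadot},
\begin{align*}
\int w\dot v\,\partial_t|\omega|^2
&=-\int\dot v|\omega|^2+\int\dot v\ip{Q\omega}{\omega}+2\int w\dot v\ip{\omega}{\dot\omega}\\
&=-\int\dot v|\omega|^2+O(t^{-1/2})E .
\end{align*}
Hence
\[
K'=\int\big(\partial_t(w\dot v)+\beta w\dot v-\dot v\big)|\omega|^2+O(t^{-1/2})E,
\]
and \eqref{lapsplit} gives
\[
\int|\omega|^2(\Delta_fv-\dot v)=K'-K+\int v\,\Delta_\mu|\omega|^2+O(t^{-1/2})E .
\]
Since $v\geq0$, we may multiply \eqref{bochner} by $v$. Using \eqref{bounds} and \eqref{H}, we find
\[
\int v\,\Delta_\mu|\omega|^2\geq-(\max_{\Sigma_t}v)^{1/2}\sqrt{VB}-o(1)V\geq-o(1)E .
\]
Thus the integral of \eqref{lapv} yields
\[
K'-K\leq D-V-\frac12B+o(1)E .
\]
Finally $D=F/t+U/t^2\leq F/t+V/t$, and \eqref{Kineq} follows.
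\end{proof}

\section{Geometry at infinity and uniform decay of $R-\frac{n-2}{2}$}\label{sec5}

In this section we prove that either alternative (i) of Theorem \ref{main} or assumption \eqref{H} holds. We begin with a standard dimension reduction; compare \cite{Naber,MW3}.

\begin{lem}\label{limit}
Let $x_i\in\Sigma_{t_i}$ with $t_i\to\infty$. After passing to a subsequence, $(\Sigma_{t_i},g_{t_i},x_i)$ converges smoothly to the slice $(X,h(1))$ of a controlled flow $(X^{k+1},h(\tau))$, and
\begin{equation}\label{Rlimit}
\frac k2\leq\tau R_{h(\tau)}\leq\limsup_{x\to\infty,\ x\in\Omega}R(x).
\end{equation}
Moreover $R(x_i)$ converges to $R_{h(1)}$ at the base point.
\end{lem}

\begin{proof}
Let $\varphi_\tau$ be the flow of $\nabla f$ at time $-\log\tau$. The Ricci flow $G(\tau)=\tau\varphi_\tau^*g$ is controlled. By Hamilton's compactness theorem \cite{Hamilton}, a subsequence of $(M,G(\tau),x_i)$ converges to a controlled flow. The function $\phi=\tau f\circ\varphi_\tau$ satisfies
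\[
\partial_\tau\phi=R\circ\varphi_\tau,\qquad
|\nabla\phi|^2_{G}=\phi-\tau R\circ\varphi_\tau,\qquad
|\nabla^2\phi|_{G}\leq C .
\]
Its higher derivatives are bounded on compact time intervals. Hence $2\sqrt\phi-2\sqrt{f(x_i)}$ subconverges smoothly to a time-independent function with parallel unit gradient. The limit therefore splits as $\R\times(X,h(\tau))$, and $\Sigma_{t_i}$ converges to $\{0\}\times X$. For fixed $\tau$, the map $\varphi_\tau$ sends points at bounded distance from $x_i$ to points which tend to infinity in $\Omega$. This gives \eqref{Rlimit}.
\end{proof}

Let $(X^{k+1},h(\tau))$ be a noncompact controlled flow with $R\geq\frac{k}{2\tau}$. Its blow-ups and blow-downs are noncompact, so they are cylinders by Theorem \ref{Naberthm} and Lemma \ref{OW}.

\begin{lem}\label{pi1}
If such an $X$ is simply connected and $x\in X$, then some blow-down at $x$ is a product $N\times\R$.
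\end{lem}

\begin{proof}
Put $\tau_j=4^j$, and let $L$ be a large constant to be fixed below. By Theorem \ref{Naberthm}, for each large $j$ there are a blow-down $\cC_j=(N_j\times\R)/\Gamma_j$ at $x$ and an embedding $\Phi_j$ of $\{|z|\leq10L\}\subset\cC_j$ into $X$ with the following properties. The metrics $\tau_j^{-1}\Phi_j^*h(\tau_j\tau)$, $1\leq\tau\leq4$, differ from the flow of $\cC_j$ by an error which tends to zero as $j\to\infty$. The point $x$ is the image of a point with $|z|\leq2\sqrt A$.

Let $T_j(\ell)=\Phi_j(\{|z|\leq\ell\})$. There is a constant $C'$, independent of $L$, such that
\[
B_\tau\big(x,2^j(\ell-C')\big)\subset T_j(\ell)\subset B_\tau\big(x,2^j(\ell+C')\big)
\]
for $L\leq\ell\leq3L$, $\tau\in\{\tau_j,\tau_{j+1}\}$ and large $j$. Fix $L>3C'+C_1$. Comparing these inclusions for $j$ and $j+1$ at time $\tau_{j+1}$, we get
\[
T_j(L)\subset T_{j+1}(L)\subset T_j(3L)\subset T_{j+1}(3L).
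\]
The composition of any two consecutive inclusions in this chain is a homotopy equivalence. Hence the middle inclusion induces an isomorphism of fundamental groups, and then so does the first. By \eqref{dist} and the choice of $L$, the sets $T_j(L)$ exhaust $X$. Therefore $\Gamma_j\cong\pi_1(T_j(L))\cong\pi_1(X)$ is trivial for large $j$.
\end{proof}

\begin{theo}\label{ancient}
Let $(X^{k+1},h(\tau))$ be a noncompact controlled flow with $R\geq\frac k{2\tau}$. Then the universal cover of $(X,h(1))$ is isometric to $N\times\R$, where $N$ is compact and $\Ric_N=\frac12g_N$.
\end{theo}

\begin{proof}
We may assume that $X$ is simply connected. By Theorem \ref{Naberthm}, all blow-ups at a point $y$ have the same value $\vartheta_+(y)$ of $\vartheta$. Likewise, all blow-downs at $y$ have the same value $\vartheta_-\leq\vartheta_+(y)$. By \eqref{dist}, $\vartheta_-$ does not depend on $y$.

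If $\vartheta_+(y)=\vartheta_-$ for some $y$, then $(X,h(1))$ is a shrinker by Theorem \ref{Naberthm}, and Lemma \ref{OW} finishes the proof. Suppose that there is no such $y$. By Lemma \ref{cyl}(ii), there is a number $\vartheta'$ with
\begin{equation}\label{gap}
\vartheta_+(y)\geq\vartheta'>\vartheta_-\qquad\text{for all }y\in X .
\end{equation}
We derive a contradiction in three steps. Fix large numbers $\ell$ and $\Lambda$.

\smallskip
\noindent\textbf{Step 1. A long tube of small volume.}
Condition \eqref{gap} is invariant under parabolic rescaling. By Lemma \ref{pi1}, after a rescaling there is a domain $W\cong N\times[-\ell,\ell]$ in $X$ such that
\[
\Vol_1W\leq(2\ell+1)\vartheta_- ,
\]
and such that every path in $W$ between its two boundary components has $h(1)$-length at least $2\ell-1$. Since $X$ is simply connected, each boundary component separates $X$. So, for every $\tau$, a shortest geodesic $\gamma_\tau$ between the two components lies in $W$. By \eqref{dist}, its $h(\tau)$-length is at least $2\ell-1-C_1$ for $\tau\leq1$.

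The volume element satisfies $\partial_\tau\,d\Vol_\tau=R\,d\Vol_\tau\geq\frac k{2\tau}\,d\Vol_\tau$. Hence
\begin{equation}\label{volume}
d\Vol_\tau\leq\tau^{k/2}\,d\Vol_1\qquad(\tau\leq1).
\end{equation}

\smallskip
\noindent\textbf{Step 2. Thin points.}
Let $r=(\Lambda+2D_0)\sqrt\tau$. Call $p$ \emph{thin} at time $\tau$ if it is the midpoint of an $h(\tau)$-minimizing segment of length $2\Lambda\sqrt\tau$, and
\[
\Vol_\tau B_\tau(p,r)\leq(2\Lambda-2D_0)\,\vartheta'\,\tau^{(k+1)/2}.
\]
Let $O_\tau$ be the union of the open balls $B_\tau(p,\sqrt\tau)$ over all thin points $p$. Suppose a point $y$ lies in $O_{\tau_i}$ for a sequence $\tau_i\to0$. Then a blow-up at $y$ contains a segment which violates Lemma \ref{cyl}(i), because $\vartheta_+(y)\geq\vartheta'$. So each $y$ lies outside $O_\tau$ for all small $\tau$. By dominated convergence,
\begin{equation}\label{thin}
\Vol_1(O_\tau\cap W)\to0\qquad\text{as }\tau\to0 .
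\end{equation}

\smallskip
\noindent\textbf{Step 3. Counting balls.}
Parametrize $\gamma_\tau$ by arc length. Let $J$ be the integer part of its length divided by $2r$, and put $p_i=\gamma_\tau((2i-1)r)$ for $1\leq i\leq J$. The balls $B_\tau(p_i,r)$ are disjoint and contained in $W$, and
\[
\liminf_{\tau\to0}J\sqrt\tau\geq\frac{2\ell-1-C_1}{2(\Lambda+2D_0)} .
\]
Let $J_0$ be the number of thin points among the $p_i$. By \eqref{noncoll} and \eqref{volume},
\[
c_0J_0\sqrt\tau\leq\Vol_1(O_\tau\cap W),
\]
so $J_0\sqrt\tau\to0$ by \eqref{thin}. Summing the volumes of the remaining balls and using \eqref{volume}, we get
\[
(J-J_0)\sqrt\tau\,(2\Lambda-2D_0)\,\vartheta'\leq(2\ell+1)\vartheta_- .
\]
Letting $\tau\to0$ gives
\[
(2\ell-1-C_1)\,\frac{\Lambda-D_0}{\Lambda+2D_0}\,\vartheta'\leq(2\ell+1)\vartheta_- .
\]
As $\ell$ and $\Lambda$ are arbitrarily large, $\vartheta'\leq\vartheta_-$. This contradicts \eqref{gap}.
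\end{proof}

\begin{theo}\label{dichotomy}
If $\operatorname{diam}\Sigma_t$ is bounded, then alternative {\rm(i)} of Theorem \ref{main} holds. Otherwise \eqref{H} holds.
\end{theo}

\begin{proof}
We first note the consequences of a compact limit $X$ in Lemma \ref{limit}. In that case $\Sigma$ is diffeomorphic to $X$, and $X$ is diffeomorphic to its blow-down, which is a compact shrinker of dimension $n-1$. Hence $\pi_1(\Sigma)$ is finite. By \eqref{basic}, the scalar curvature of this shrinker has mean value $\frac{n-1}{2}$. So \eqref{Rlimit} gives $\limsup R\geq\frac{n-1}2$ in $\Omega$.

Suppose $\operatorname{diam}\Sigma_t$ is bounded. Then the limits are compact. The level sets have bounded curvature by the Gauss equation, and hence bounded volume. The coarea formula gives $\Vol(\Omega\cap\{f\leq s\})\leq C\sqrt s$. This proves (i).

Now suppose $\operatorname{diam}\Sigma_{t_i}\to\infty$ for some $t_i\to\infty$. For any choice of base points in $\Sigma_{t_i}$, every limit $X$ is noncompact. By Theorem \ref{ancient}, it is a quotient of some $N\times\R$. The deck group acts discretely on the factor $\R$. It contains no element acting there by a nontrivial translation, since $X$ is noncompact. So each component of the space of unit vectors in $\ker\Ric_X$ is a product $N'\times\R$ with $N'$ closed.

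In particular, for large $i$ the smallest Ricci eigenvalue of $\Sigma_{t_i}$ is simple at every point. Let $\hat\Sigma_i$ be a component of the space of unit eigenvectors for this eigenvalue. It is a cover of $\Sigma_{t_i}$ of degree at most two, and it carries a tautological unit vector field $e$. Since $\hat\Sigma_i$ is compact, the flow of $e$ has a recurrent point $y_i$. A subsequence of $(\hat\Sigma_i,y_i)$ converges to some $N'\times\R$, with $e$ converging to $\pm\partial_z$. Hence, for large $i$, the point $y_i$ lies on a closed connected hypersurface transverse to $e$. Follow the orbit of $y_i$ until it first returns to this hypersurface, and close it up by a path in the hypersurface. The resulting loop has intersection number one with the hypersurface, co-oriented by $e$. Thus $b_1(\hat\Sigma_i)>0$.

It follows that $\pi_1(\Sigma)$ is infinite. By the first paragraph, no limit in Lemma \ref{limit} is compact, for any sequence of base points. By Theorem \ref{ancient}, every limit has $R_{h(1)}\equiv\frac k2$. Hence $v\to0$ at infinity in $\Omega$.
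\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec6}

Assume \eqref{H}. We estimate one weighted integral of $K$ from both sides. Let $T$ be large, and for $t\geq T$ put
\[
a=\frac1{20},\qquad\theta(t)=1-e^{T-t},\qquad\eta(t)=\theta(t)\,t^{-a}.
\]
We have $E\leq CY$, $U\leq tY$ and $|K|+|F|\leq CtY$. So Lemma \ref{omegadot} shows that $K$ and $F$ grow at most polynomially, that $t^{-a}E$ is integrable, and that $\eta U\to0$. By Lemma \ref{Uprime} and an integration by parts, the integral $\int_T^\infty\eta K\,dt$ converges.

\begin{prop}\label{lower}
For large $T$,
\[
\int_T^\infty\eta K\,dt\geq\frac1{10}\int_T^\infty\theta^2t^{-a}E\,dt .
\]
\end{prop}

\begin{proof}
For a function $H$ of polynomial growth, write
\[
H^*(t)=\int_t^\infty e^{t-s}H(s)\,ds .
\]
Multiplying \eqref{Fineq} by $e^{-t}$ and integrating to infinity gives $F\leq CE^*$. In the same way, \eqref{Kineq} then gives
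\begin{equation}\label{Klower}
K\geq\frac14E^*-\frac CT(E^*)^*\qquad\text{on }[T,\infty).
\end{equation}
For $H\geq0$, Fubini's theorem gives
\[
\int_T^\infty\eta H^*=\int_T^\infty\xi H,\qquad\xi(s)=\int_T^s\eta(t)e^{t-s}\,dt .
\]
We claim that
\begin{equation}\label{xi}
\frac12\theta(s)^2s^{-a}\leq\xi(s)\leq2\eta(s).
\end{equation}
The upper bound holds because $\theta(t)$ and $t^{-a}e^{t/2}$ are increasing. For the lower bound, put $x=s-T$. Then
\[
s^a\xi(s)\geq1-e^{-x}-xe^{-x}\geq\frac12(1-e^{-x})^2,
\]
where the last inequality follows by comparing derivatives in $x$.

By \eqref{Klower} and \eqref{xi},
\[
\int_T^\infty\eta K\geq\Big(\frac14-\frac{2C}{T}\Big)\int_T^\infty\eta E^*
\geq\frac15\int_T^\infty\xi E
\]
for large $T$. The lower bound in \eqref{xi} completes the proof.
\end{proof}

\begin{prop}\label{upper}
For large $T$,
\[
\int_T^\infty\eta K\,dt\leq\frac3{40}\int_T^\infty\theta^2t^{-a}E\,dt .
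\]
\end{prop}

\begin{proof}
Let $\delta=\frac1{40}$. By Lemma \ref{Uprime}, $K\leq U'+\delta\sqrt{VE}$ on $[T,\infty)$ if $T$ is large. We have $\eta(T)=0$ and
\[
\eta'=(1-\theta)t^{-a}-a\theta t^{-a-1}.
\]
Integrating by parts and using $\frac t2V\leq U\leq tV$, we obtain
\[
\int_T^\infty\eta K\leq\int_T^\infty t^{-a}\Big(-\frac t2(1-\theta)V+aV+\delta\theta\sqrt{VE}\Big)dt .
\]
Now use
\[
\theta\sqrt{VE}\leq\frac12(V+\theta^2E),\qquad V\leq\theta^2E+2(1-\theta)V .
\]
The expression in parentheses is then at most
\[
(a+\delta)\,\theta^2E+\Big(2a+\delta-\frac t2\Big)(1-\theta)V\leq\frac3{40}\theta^2E .\qedhere
\]
\end{proof}

\noindent\textbf{The proof of Theorem \ref{main}.}
In case (ii) the distant level sets are finite quotients of $\mathbb S^1\times N$, so the two alternatives exclude each other. Suppose that (i) fails. By Theorem \ref{dichotomy}, assumption \eqref{H} holds. Propositions \ref{lower} and \ref{upper} then give $E=0$ for $t>T$.

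The form $\omega_t$ represents a nonzero class, so the open set where $t>T$ and $\omega\neq0$ is nonempty. On this set,
\[
v=0\qquad\text{and}\qquad P\omega=\omega .
\]
By analyticity, $R\equiv\frac{n-2}{2}$ on $M$. Now \eqref{basic} gives $|\nabla^2f|^2=\frac12$. Since $|\nabla f|^2=t$, the vector $\nabla f$ is an eigenvector of $\nabla^2f$ with eigenvalue $\frac12$. On the above open set we also have $\nabla^2f(\omega,\omega)=\frac12|\omega|^2$, with $\omega$ orthogonal to $\nabla f$. These two directions account for all of $|\nabla^2f|^2$. So $2\nabla^2f$ is an orthogonal projection of rank two there, and
\[
\Ric^2=\frac12\Ric .
\]
By analyticity this identity holds on $M$. Therefore $\Ric$ has constant rank $n-2$, and Theorem \ref{FRthm} shows that $M$ is a finite quotient of $\R^2\times N^{n-2}$. \qed

\medskip
\noindent\textbf{The proof of Corollaries \ref{cor1} and \ref{cor2}.}
Suppose that the conclusion of Corollary \ref{cor1} fails. Then each of the finitely many ends satisfies alternative (i), which excludes (a) and (b). If $n=5$, the level set of each end is a closed four-manifold with finite fundamental group, so its Euler characteristic is positive. The sum of these Euler characteristics is $2\chi(M)$, because the level sets bound a compact five-dimensional deformation retract of $M$. This excludes (c).

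A four-dimensional shrinker with bounded scalar curvature has bounded curvature by Munteanu--Wang \cite{MW2}. Hence Corollary \ref{cor2} follows from Corollary \ref{cor1}(b). \qed

\end{document}
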